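# Carries in the addition of arbitrarily many symmetric signed digit expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heuberger, Kropf and Prodinger determined the mean, covariance and Gaussian limit of the numbers of positive and negative carries when two random symmetric signed digit expansions are added. We treat any number n of summands. We give finite formulas for the frequencies and covariances of all carry values, and we prove a local limit theorem. We then let n and the base vary arbitrarily with the length ℓ. The number of positive carries is always asymptotically normal, with an error bound independent of both parameters. The positive and negative counts are jointly asymptotically normal if and only if n = o(ℓ²). A Poisson law appears at this threshold.

## 1. Setting and known results

Let q ≥ 2 be even. Every integer has a unique *symmetric signed digit expansion* (SSDE) $x=\sum_j x_jq^j$, defined by $|x_j|\le q/2$ and the rule
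$$|x_j|=q/2\ \Longrightarrow\ 0\le \operatorname{sgn}(x_j)\,x_{j+1}\le q/2-1$$
(see [HP]). For q = 2 this is the non-adjacent form.

Let n ≥ 2 and N = n+1. Choose $x^{(1)},\dots,x^{(n)}$ independently and uniformly among the SSDEs of length ℓ, allowing leading zeros. Put $x^{(0)}=-\sum_{i\ge1}x^{(i)}$. Negating an integer negates its digits, so the carries of the addition are given by
$$c_0=0,\qquad qc_{j+1}=c_j+\sum_{i=0}^n x^{(i)}_j .$$
Let $K_\ell(a)=\#\{1\le j\le \ell:c_j=a\}$. Write $M^+_\ell$, $M^-_\ell$ and $Z_\ell$ for the numbers of positive, negative and zero carries among $c_1,\dots,c_\ell$.

The best result for SSDEs that I know of is Theorem 2 of Heuberger, Kropf and Prodinger [HKP]. For **n = 2 and fixed q** it gives
$$\mathbb E M_\ell^\pm=\frac{q^2+2q+4}{8(q+1)^2}\,\ell+O(1),$$
explicit variance and covariance constants, and joint asymptotic normality. The constants are obtained by computer algebra from a 14-state automaton.

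More is known for systems with *independent* digits, where the carries form a Markov chain. Holte [H] diagonalized this chain for ordinary digits and any n; see [M] for recent work. Diaconis and Fulman gave a central limit theorem for the sum of the carries for fixed n [DF1], and a Gaussian limit for a fixed number of columns as n → ∞ [DF2]. They also treated balanced digits in odd bases [DF3]. Nakano and Sadahiro [NS1, NS2] found the stationary law, eigenvectors and correlations for all digit sets {d, …, d+q−1}. These results do not cover SSDEs, whose digits are dependent and whose carries require look-ahead.

## 2. New results

Put
$$h=\frac1{2(q+1)},\qquad \alpha=\frac12-h,\qquad \beta=\frac12+h,\qquad \sigma^2=\frac1{12}+h^2,\qquad \theta_s=s\alpha+(N-s)\beta .$$
Let $D=\{1-q/2,\dots,q/2\}$. For $m\in D$, set $\varepsilon_m=1$ if m > 0 and $\varepsilon_m=-1$ otherwise. Extend ε with period q, and put
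$$J_m=\left(-\tfrac12+\varepsilon_mh,\ \tfrac12+\varepsilon_{m+1}h\right).$$
For r ≥ 0, let $y_+^r$ equal $y^r$ if y > 0 and 0 otherwise. For $\mathbf m\in\mathbb Z^N$ define the spline
$$B_{\mathbf m}(a)=(1_{J_{m_0}}*\dots*1_{J_{m_n}})(a)=\frac1{n!}\sum_{\mathbf e}(-1)^{j(\mathbf e)}\Big(a-\sum_i e_i\Big)_+^n .$$
Here $e_i$ runs over the two endpoints of $J_{m_i}$, and $j(\mathbf e)$ counts right endpoints. For 0 ≤ s ≤ N put
$$w_s(y)=q^{-n}\,\#\Big\{\mathbf m\in D^N:\ \sum m_i\equiv -y \ (\mathrm{mod}\ q),\ \text{exactly } s \text{ entries are positive}\Big\},$$
$$p_s(a,t)=q^{-n}\sum_{\substack{\mathbf m\in D^s\times(-D)^{N-s}\\ \sum m_i=qt-a}}B_{\mathbf m}(a).$$
Define polynomials $P_0=1,P_1,\dots,P_n$ by $\binom{y-S+n}{n}=\sum_{r=0}^nP_r(S)\frac{y^{n-r}}{(n-r)!}$. Finally, define the finite sums
$$L_{r,s}(b)=\frac1{(n-r)!}\sum_{j=0}^N(-1)^j\binom Nj w_s(b-j)\,(b-j+\theta_s)_+^{n-r},$$
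$$R_{r,s}(a)=\sum_{t\in\mathbb Z}p_s(a,t)\,P_r(t+\theta_s).$$

**Theorem 1 (all constants, for every n).** Fix q and n. Let A = Nβ if q ≥ 4, and A = nβ+α if q = 2. The values that occur as carries are exactly those in $\Omega=\{a\in\mathbb Z:|a|<A\}$. For a, b ∈ Ω,
$$\mathbb EK_\ell(a)=\mu(a)\ell+O(1),\qquad \operatorname{Cov}(K_\ell(a),K_\ell(b))=\Sigma_{ab}\,\ell+O(1),$$
where
$$\mu(a)=\sum_{s=0}^NL_{0,s}(a),\qquad \Sigma_{ab}=\delta_{ab}\mu(a)-\mu(a)\mu(b)+\Gamma_{ab}+\Gamma_{ba},$$
$$\Gamma_{ab}=\sum_{r=1}^n\sum_{s=0}^N L_{r,s}(b)\,\frac{q^{2r}R_{r,s}(a)+q^rR_{r,N-s}(a)}{q^{2r}-1}.$$

**Theorem 2 (local limit theorem).** Fix q and n. Let $K^*_\ell,\mu^*,\Sigma^*$ be the restrictions to Ω∖{0}, and let d = |Ω|−1. Then $\Sigma^*$ is positive definite. Uniformly for $k\in\mathbb Z^d$,
$$\mathbb P(K_\ell^*=k)=\frac{\exp\!\big(-\frac1{2\ell}(k-\ell\mu^*)^{\top}(\Sigma^*)^{-1}(k-\ell\mu^*)\big)}{(2\pi\ell)^{d/2}\sqrt{\det\Sigma^*}}+O\big(\ell^{-(d+1)/2}\big).$$
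The corresponding statement in dimension two holds for $(M^+_\ell,M^-_\ell)$.

Now put
$$p=\sum_{a>0}\mu(a),\qquad v=\sum_{a,b>0}\Sigma_{ab},\qquad v'=\sum_{a>0>b}\Sigma_{ab},\qquad \Xi=\begin{pmatrix}v&v'\\v'&v\end{pmatrix},$$
$$\rho_k=\frac{5q^2+q+2}{2(q^2+2q+4)}\,q^{-k}\qquad(k\ge1).$$
Let Φ be the standard normal distribution function.

**Theorem 3 (uniformity and a sharp threshold).**

(a) The constant v lies between two positive absolute constants. There is an absolute constant C such that, for all even q and all n, ℓ ≥ 2,
$$\sup_x\Big|\mathbb P\big(M_\ell^\pm\le p\ell+x\sqrt{v\ell}\big)-\Phi(x)\Big|\le \frac{C\log^2\ell}{\sqrt\ell}.$$
For fixed q and n → ∞, we have $v\to\frac14+\frac1\pi\sum_{k\ge1}\arcsin\rho_k$.

(b) Let q and n depend arbitrarily on ℓ, and let ℓ → ∞. Then $(\ell\,\Xi)^{-1/2}(M^+_\ell-p\ell,\ M^-_\ell-p\ell)^\top$ converges to the standard bivariate normal law **if and only if n = o(ℓ²)**.

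(c) If $\ell/\sqrt{2\pi\sigma^2n}\to\lambda\in(0,\infty)$, then $Z_\ell$ converges to the Poisson law with mean λ.

**Examples.** For n = 2, Theorem 1 gives the mean quoted in Section 1. It gives v = 37/108 for q = 2 and v = 15737/75000 for q = 4, in agreement with [HKP].

For n = 3, we have $w_0(-2)=\frac{q^2+2}{12q^2}$ and $w_1(-2)=\frac{q^2-4}{6q^2}$. Together with the identity $\sum_a a^2\mu(a)=N\sigma^2$ (see the end of Section 3), this gives
$$\mu(\pm2)=\frac{5q^2+4}{36q^2(q+1)^3},\qquad \mu(\pm1)=\frac16+\frac1{2(q+1)^2}-\frac{5q^2+4}{9q^2(q+1)^3}.$$

## 3. Carries as a function on a torus

We have
$$q\alpha=q/2-1+\beta,\qquad q\beta=q/2+\alpha. \tag{1}$$
The intervals $J_m$ are $J_0=(-\beta,\beta)$, $J_{\pm q/2}=(-\alpha,\alpha)$, and $J_m=-J_{-m}=(-\alpha,\beta)$ for 0 < m < q/2.

Put $I_m=(m+J_m)/q$. Up to endpoints, the $I_m$ with m ∈ D tile (−α, β), and those with m ∈ −D tile (−β, α). Both intervals have length 1, and $I_{q/2}=(\alpha,\beta)$.

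Define φ on $\mathbb T=\mathbb R/\mathbb Z$ by $\varphi(u)=qu-m$ for $u\in I_m$. We never need its values at the endpoints. The function φ is odd, satisfies φ(u) ≡ qu (mod 1), has slope q, and has q jumps of size −1.

The next lemma is a form of the single-digit formula of [HP].

**Lemma 4.** For an SSDE x, let $X_j=q^{-j}\sum_{i<j}x_iq^i$. Then $X_j\in J_{x_j}$ and $X_j=\varphi(x/q^{j+1})$. The SSDEs of length ℓ represent exactly the integers with $|x|<\beta q^\ell$.

*Proof.* We have $X_0=0\in J_{x_0}$. If $X_j\in J_{x_j}$, then $X_{j+1}\in I_{x_j}$. For $|x_j|<q/2$ this interval lies in (−α, α), and hence in every $J_m$. For $x_j=\pm q/2$ it is ±(α, β), which lies in $J_{x_{j+1}}$ by the digit rule. This proves the first claim by induction. The second follows from $X_{j+1}\equiv x/q^{j+1}\pmod 1$.

An expansion of length ℓ satisfies $|x|/q^\ell=|X_\ell|<\beta$. Conversely, if $|x|<\beta q^\ell$, then $x/q^{j+1}\in I_0$ for all j ≥ ℓ, so $x_j=0$. ∎

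Let $G=\{u\in\mathbb T^N:\sum u_i=0\}$ and $F(u)=\sum_{i=0}^n\varphi(u_i)\in\mathbb Z$. Lemma 4 gives
$$c_j=F\big(x^{(0)}/q^{j+1},\dots,x^{(n)}/q^{j+1}\big). \tag{2}$$

We now define a stationary version. Take independent uniform $\omega_{j,i}\in\{0,\dots,q-1\}$ for j ∈ ℤ and 1 ≤ i ≤ n. Put
$$V_{j,i}=\sum_{k\ge0}\omega_{j-k,i}\,q^{-k-1},\qquad V_{j,0}=-\sum_{i\ge1}V_{j,i},\qquad C_j=F(V_j).$$
Each $V_j$ is Haar distributed on G. Given $V_0$, the point $V_k$ is uniform among the $q^{kn}$ solutions of $q^kV_k=V_0$ in G. The law of $(C_j)$ is invariant under negation.

**Lemma 5.** Let U be uniform on $\mathbb T$. Then φ(U) has mean 0 and variance σ². For k ≥ 1, its correlation with $\varphi(q^kU)$ is $\rho_k\in(0,\frac12]$.

*Proof.* The density of φ(U) is $q^{-1}\sum_{m\in D}1_{J_m}$. This is the density of a uniform variable on (−½, ½) plus an independent symmetric ±h. The mean and variance follow.

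Let $((u))=\{u\}-\frac12$, and let $\kappa_m$ be the left endpoint of $I_m$. Comparing slopes, jumps and means gives $\varphi(u)=\sum_{m\in D}((u-\kappa_m))$. By (1), half of the numbers $q^k\kappa_m$ are congruent to α modulo 1 and half to −α. Hence the average of φ over the $q^k$ preimages of u is
$$q^{-k}\sum_{m\in D}((u-q^k\kappa_m))=q^{-k}\cdot\frac q2\big[((u-\alpha))+((u+\alpha))\big].$$
This equals $q^{-k}(\varphi(u)+m)$ on $I_m$ for |m| < q/2, and $q^{-k}\varphi(u)$ on $I_{q/2}$. Since $\int_{I_m}\varphi=\operatorname{sgn}(m)h/q$ for |m| < q/2, the covariance is
$$q^{-k}\big(\sigma^2+h(q-2)/4\big)=\sigma^2\rho_k.$$
Finally, $\rho_1\le\frac12$ is equivalent to $(q-1)^3\ge1$. ∎

Since n ≥ 2, the coordinates of $V_0$ are pairwise independent. Therefore $\mathbb EC_0^2=N\sigma^2$.

## 4. The exact two-point law

The following count adapts the inclusion–exclusion argument of Holte [H].

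**Proposition 6.** We have $\mathbb P(C_0=b)=\mu(b)$. For k ≥ 1,
$$\mathbb P(C_0=a,C_k=b)=\sum_{r=0}^nq^{-r(k-1)}\sum_{s=0}^NL_{r,s}(b)\,R_{r,s'}(a), \tag{3}$$
where s′ = s for odd k and s′ = N−s for even k.

*Proof.* Put $Q=q^{k-1}$ and condition on $V_0=u$, excluding a null set of u. Write $V_{k,i}=(m_i+\xi_i)/q$ with $m_i\in D$ and $\xi_i\in J_{m_i}$. The possible $V_k$ with $C_k=b$ correspond bijectively to the pairs $(\mathbf m,\xi)$ satisfying
$$\sum m_i\equiv-b\pmod q,\qquad Q\xi_i\equiv u_i\pmod 1,\qquad \sum\xi_i=b.$$

Write the indicator of each $J_{m_i}$ as a difference of indicators of two half-lines. For each endpoint vector $\mathbf e$, we must then count the ξ with all $\xi_i>e_i$, with sign $(-1)^{j(\mathbf e)}$. Put
$$y=b-\sum_i e_i,\qquad S=\sum_i\{u_i-Qe_i\}\in(0,N).$$
Then $Q(\xi_i-e_i)=\{u_i-Qe_i\}+\nu_i$ with integers $\nu_i\ge0$, whose sum must be the integer Qy−S.

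If y ≤ 0, there are no solutions. If y > 0, then Qy−S ≥ −n. The polynomial $\binom{z+n}n$ vanishes at z = −1, …, −n, so in all cases the count is
$$1_{y>0}\binom{Qy-S+n}{n}=\sum_{r=0}^nP_r(S)\,Q^{n-r}\frac{y_+^{n-r}}{(n-r)!}. \tag{4}$$

Set $m_i'=m_i$ if $e_i$ is a left endpoint and $m_i'=m_i+1$ otherwise. Let $j=j(\mathbf e)$, and let s be the number of i with $\varepsilon_{m_i'}=1$. Then $y=b-j+\theta_s$ and $\sum m_i'\equiv j-b \pmod q$. So exactly $\binom Nj q^nw_s(b-j)$ pairs $(\mathbf m,\mathbf e)$ have the given j and s.

Modulo 1, exactly s of the numbers $-e_i$ equal α, and the others equal β. By (1), multiplication by q interchanges α and β. After permuting coordinates, we therefore have
$$S=\sum_{i<s'}\{u_i+\alpha\}+\sum_{i\ge s'}\{u_i+\beta\}.$$
Permutations preserve both F and Haar measure.

Represent the first s′ coordinates of u in (−α, β) and the others in (−β, α). If these representatives have sum t ∈ ℤ, then $S=t+\theta_{s'}$. Splitting according to the intervals $I_m$ that contain the representatives, and rescaling the n free coordinates by q, shows that $(C_0,t)$ has probability function $p_{s'}$. Thus $\mathbb E[1_{C_0=a}P_r(S)]=R_{r,s'}(a)$.

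Sum (4) with signs, divide by $q^{kn}=q^nQ^n$, and integrate over $\{C_0=a\}$. This proves (3). Finally, $R_{0,s}(a)=\mathbb P(C_0=a)$ for every s. Summing (3) over a and letting k → ∞ gives $\mathbb P(C_0=b)=\mu(b)$. ∎

The term r = 0 in (3) is μ(a)μ(b). Summing the other terms as geometric series gives
$$\Sigma_{ab}=\sum_{k\in\mathbb Z}\operatorname{Cov}(1_{C_0=a},1_{C_k=b}). \tag{5}$$

## 5. Estimates uniform in q and n

All implied constants in this section are absolute.

**Lemma 7.** For t ≥ 1, k ≥ 1 and 1 ≤ j ≤ ℓ,
$$\mathbb P(|C_0|\le t)\ll \frac t{\sqrt n},\qquad \mathbb P(c_j=0)\ll \frac1{\sqrt n},\qquad \mathbb P(C_0=C_k=0)\ll\frac1n .$$
Moreover, $1-\mu(0)\gg1$ and $\mu(0)\asymp n^{-1/2}$. As n → ∞, we have $\mu(0)\sim(2\pi\sigma^2n)^{-1/2}$ uniformly in q.

*Proof.* Esseen's inequality [E] bounds the probability that a random vector $W\in\mathbb R^d$ lies in any given unit ball by
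$$O_{d,\epsilon}\Big(\int_{|z|\le\epsilon}|\mathbb Ee^{i\langle z,W\rangle}|\,dz\Big).$$
Suppose W is a sum of n i.i.d. uniformly bounded vectors whose covariance matrix is uniformly positive definite. By Taylor expansion, the integrand is at most $e^{-cn|z|^2}$ for small ε. The bound is then $O(n^{-d/2})$.

Apply this to the terms i = 1, …, n of F. The term i = 0 has modulus less than 1. Lemma 5 supplies the covariance bounds for $C_0$ and $(C_0,C_k)$.

For $c_j$, Lemma 4 shows that each residue of $x^{(i)}$ modulo $q^j$ has probability at least $\frac12q^{-j}$. At least half of these residues force $|X_j|\ge\frac14$. As $X_j$ is symmetric, its variance is at least 1/64. This proves the three upper bounds.

Next, $\mathbb EC_0^4\ll n^2$, so $1-\mu(0)\ge(\mathbb EC_0^2)^2/\mathbb EC_0^4\gg1$.

For $\zeta^q=1$, put $\psi_\zeta=q^{-1}\sum_{m\in D}\zeta^m1_{J_m}$. Then
$$\mu(0)=q^{-n}\sum_{\mathbf m\in D^N,\ q\mid\sum m_i}B_{\mathbf m}(0)=\sum_{\zeta^q=1}\psi_\zeta^{*N}(0).$$
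For ζ ≠ 1, the function $\psi_\zeta$ vanishes on (−α, α) and is bounded by ½, so $\|\psi_\zeta\|_1\le1/(q+1)$. These terms contribute at most $(q+1)^{1-n}$ in total. By Laplace's method, uniformly for 0 ≤ h ≤ 1/6,
$$\psi_1^{*N}(0)=\frac1{2\pi}\int_{\mathbb R}\Big(\frac{\sin(z/2)}{z/2}\cos hz\Big)^Ndz\sim(2\pi\sigma^2N)^{-1/2}.$$
To handle bounded n, note that $C_0=0$ whenever $|\varphi(V_{0,i})|<\alpha/n$ for all i ≥ 1. Hence $\mu(0)\ge(2\alpha/n)^n$, where α ≥ 1/3. ∎

**Lemma 8.** Fix j and put $W_i=\varphi(V_{j,i})$. Let $W_0',\dots,W_n'\in[-1,1]$ be random variables with integer sum C′. Suppose that the pairs $(W_i,W_i')$, 1 ≤ i ≤ n, are independent, with $\mathbb EW_i'=0$ and $\mathbb E|W_i-W_i'|\le\delta$. Suppose also that $\mathbb E|W_0-W_0'|\le n\delta$. Then
$$\mathbb P(C_j\ne C')\le2n\delta,\qquad \mathbb P(\operatorname{sgn}C_j\ne\operatorname{sgn}C')\ll\delta^{1/3}.$$

*Proof.* The first bound follows from $\mathbb E|C_j-C'|\le2n\delta$. It implies the second when $n\le\delta^{-2/3}$.

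Otherwise put $t=\sqrt n\,\delta^{1/3}>1$ and $\Delta=\sum_{i\ge1}(W_i-W_i')$. Then $\mathbb E\Delta^2\le2n\delta$. If the signs differ, then $|C_j|\le|\Delta|+2$. By Chebyshev's inequality and Lemma 7, this has probability at most
$$\mathbb P(|\Delta|>t)+\mathbb P(|C_j|\le t+2)\ll\delta^{1/3}.\qquad∎$$

We apply Lemma 8 three times. The first two applications use the following consequence of the slope and jumps of φ. If U is uniform on $\mathbb T$, and U′ is within distance η of U outside an event of probability ε, then
$$\mathbb E|\varphi(U)-\varphi(U')|\ll q\eta+\epsilon. \tag{6}$$
For coordinate 0, which is minus the sum of the others, η and ε are multiplied by at most n.

**(i) The actual carries.** There is a coupling for which Lemma 8 applies to $C'=c_j$, for every 1 ≤ j ≤ ℓ, with
$$\delta\ll q^{-j}+q^{j+1-\ell}. \tag{7}$$

We construct it independently for each summand x. Add a uniform variable on (−½, ½) to x. The result y is uniform on an interval of integer length at least $q^\ell$. Using the ordinary base-q expansion of this length, partition the interval into pieces whose lengths are powers of q, with at most q−1 pieces of each length.

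Let $q^\kappa$ be the length of the piece containing y. Then $\mathbb P(\kappa\le j)\le q^{j+1-\ell}$. Put $y'=y+q^\kappa\omega$, where ω is independent and uniform on $\{0,\dots,q^{\ell+1}-1\}$. Given the piece, y′ is uniform modulo $q^{\ell+1}$. So we may take $V_{j,i}=y'/q^{j+1}\bmod 1$ for j ≤ ℓ. If κ > j, this point is within $q^{-j-1}$ of $x/q^{j+1}$. Now (2), (6) and the symmetry of x give (7).

**(ii) Finite range.** For i ≥ 1, replace $V_{j,i}$ by the midpoint of its base-q interval of length $q^{-g-1}$. Let coordinate 0 again be minus the sum of the others. Applying F gives a variable $C_j^{[g]}$ that depends only on $\omega_{j-g},\dots,\omega_j$. The sequence $(C_j^{[g]})$ is stationary, symmetric and g-dependent. Lemma 8 applies with $\delta\ll q^{-g}$.

**(iii) No look-ahead.** Take j = 0, and let $W_i'$ be the representative of $V_{-1,i}$ in [−½, ½). It differs from $W_i$ with probability h, and then by 1. Its sum $C_0^\circ$ depends only on the $\omega_k$ with k < 0. Lemma 8 applies with δ = h.

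Let f(c) depend only on sgn c, with |f| ≤ 1. Put
$$\gamma_k(f)=\operatorname{Cov}(f(C_0),f(C_k)),\qquad v_f=\sum_{k\in\mathbb Z}\gamma_k(f).$$
For k ≥ 2, the variables $C_0$ and $C_k^{[k-1]}$ are independent. So are $C_0^\circ$ and $C_1^{[1]}$. Lemma 8 therefore gives
$$|\gamma_k(f)|\ll q^{-k/6}\quad(k\ge1),\qquad v_f=\operatorname{Var}f(C_0)+O(q^{-1/6}). \tag{8}$$

## 6. Proofs of Theorems 1 and 2

In this section q and n are fixed. We view the digits $x_j^{(i)}$ as an array with rows i and columns j.

**Lemma 9.** Every carry lies in Ω. For each nonzero a ∈ Ω, there are N integers with sum zero whose carry sequence contains a exactly once, while all other carries have modulus less than |a|.

*Proof.* Lemma 4 gives $|c_j|<N\beta$. For q = 2, the only possible integer in [A, Nβ) is A = (2N−1)/3, which is then odd. If $c_j$ is odd, column j contains a nonzero digit. That row has $|X_j|<\alpha$, so $|c_j|<A$. This proves the first claim.

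By symmetry, assume 0 < a < A. If q ≥ 4 and a = 1, use (q/2, q/2, −q, 0, …, 0). Otherwise we build the array in two parts.

*Rising to a.* Number the columns of this part backwards by ν = 0, 1, …, so that ν = 0 is the most significant. Allow the digits 0, …, q/2 for even ν and 0, …, q/2−1 for odd ν. If q = 2, reverse the parities in row 0. Every such choice obeys the digit rule.

Put $A_\nu=A$ for even ν and $A_\nu=N-A\le A$ for odd ν. By (1), the sum of column ν can be any integer from 0 to $T_\nu=qA_\nu-A_{\nu+1}$. Define
$$a_0=a,\qquad a_{\nu+1}=\max(0,\ qa_\nu-T_\nu).$$
As long as it is positive, $a_\nu=A_\nu-q^\nu(A-a)$. So $a_\nu<a$ for ν ≥ 1, and the sequence reaches 0. Give column ν the sum $\min(qa_\nu,T_\nu)$. It turns the incoming carry $a_{\nu+1}$ into $a_\nu$.

*Returning to 0.* If q ≥ 4, then N(q/2−1) ≥ q−1. One column with digits in [0, q/2−1] can therefore turn a into ⌈a/q⌉ < a. Further columns with digits in [1−q/2, 0] turn each carry c into ⌊c/q⌋.

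If q = 2, turn c into ⌊c/2⌋ by placing a single digit −1 whenever c is odd. Use rows 0 and 1 in alternate columns, starting with row 0, whose preceding digit is 0. ∎

**A transfer matrix.** Consider vertices (c, τ), where c is a carry and $\tau\in\{0,\pm1\}^N$ records which rows have just had the digit ±q/2. Draw an edge for each column that is allowed after τ and produces an integer next carry. Keep only the vertices on closed walks through o = (0, 0). The resulting graph is finite and strongly connected, and it has a loop at o.

By uniqueness of SSDEs, our inputs of length ℓ correspond bijectively to the walks of length ℓ from o that end in a fixed set $\mathcal F$. Namely, $(c,\tau)\in\mathcal F$ if the SSDE of −c may follow $\tau_0$ in row 0. In particular, $o\in\mathcal F$.

For $t=(t_a)_{a\ne0}$, put $t_0=0$. Let T(t) be the adjacency matrix with weight $e^{it_a}$ on each edge entering a vertex with carry a. Then
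$$\mathbb Ee^{i\langle t,K^*_\ell\rangle}=\frac{e_o^\top T(t)^\ell 1_{\mathcal F}}{e_o^\top T(0)^\ell1_{\mathcal F}}.$$
The matrix T(0) is primitive, so its Perron eigenvalue is simple and strictly dominant. In a complex neighbourhood of 0 we therefore have
$$\mathbb Ee^{i\langle t,K^*_\ell\rangle}=H(t)e^{\ell\Lambda(t)}+O(\vartheta^\ell), \tag{9}$$
where H and Λ are analytic, H(0) = 1, Λ(0) = 0 and ϑ < 1.

**Proof of Theorem 1.** Differentiating (9) shows that all means and covariances are linear in ℓ up to O(1). The count $K_\ell(0)$ is included, because the counts sum to ℓ. By (7) and Lemma 8,
$$\Big\|K_\ell(a)-\sum_{j=1}^\ell1_{C_j=a}\Big\|_2\le\sum_{j=1}^\ell\mathbb P(c_j\ne C_j)^{1/2}=O(1).$$
So the linear coefficients are those of the stationary process. Proposition 6 and (5) identify them as μ and Σ. Lemma 9 gives Ω. ∎

**Proof of Theorem 2.** The tuples in Lemma 9 give closed walks at o. Ordered by |a|, their count vectors form a triangular matrix with unit diagonal. Hence
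$$\text{the count vectors of closed walks generate }\mathbb Z^d. \tag{10}$$

Suppose $t^\top\Sigma^*t=0$ for a real t. Conjugate T(0) by the diagonal matrix of its right Perron vector, and divide by the Perron eigenvalue. This gives a stochastic matrix Π. Let $(y_j)$ be its stationary chain, and put $f(c,\tau)=t_c$.

Conjugation does not change Λ, so $\sum_j f(y_j)$ has asymptotic variance 0. Solve $f-\mathbb Ef=u-\Pi u$. By the resulting martingale decomposition, that variance equals $\mathbb E(u(y_1)-\Pi u(y_0))^2$. Hence $f(y)-\mathbb Ef=u(y)-u(y')$ on every edge y → y′. The loop at o gives $\mathbb Ef=0$, so f sums to zero on every closed walk. By (10), t = 0. Thus $\Sigma^*$ is positive definite.

Next suppose that t is real and T(t) has the same spectral radius as T(0). Wielandt's theorem [HJ, §8.4] then gives $T(t)=zUT(0)U^{-1}$, with |z| = 1 and U diagonal and unitary. The loop at o gives z = 1. So every closed walk has weight 1, and (10) gives $t\in2\pi\mathbb Z^d$. The characteristic function is therefore exponentially small on $[-\pi,\pi]^d$ outside any fixed neighbourhood of 0.

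In a small real neighbourhood of 0, (9) gives, for some c > 0,
$$\Big|\mathbb Ee^{i\langle t,K_\ell^*-\ell\mu^*\rangle}-e^{-\ell\, t^\top\Sigma^*t/2}\Big|\ll(|t|+\ell|t|^3)e^{-c\ell|t|^2}+\vartheta^\ell .$$
The right side integrates to $O(\ell^{-(d+1)/2})$, and Fourier inversion proves the theorem. For $(M^+_\ell,M^-_\ell)$, use the same argument with $t_a$ depending only on the sign of a, noting that ±1 ∈ Ω. ∎

## 7. Proof of Theorem 3

Implied constants are again absolute, except that in part (c) they may depend on λ. Put $Y_\ell=M_\ell^+-M_\ell^-$. Write $v_Y$ and $v_Z$ for $v_f$ with f = sgn and $f=1_{\{0\}}$. By (5) and symmetry,
$$v_Y=2(v-v'),\qquad v_Z=2(v+v').$$
Both are positive for each pair (q, n), by Theorem 2.

### The variances

We claim that
$$v_Y\asymp1,\qquad v_Z\asymp n^{-1/2}. \tag{11}$$

By (8), $v_Y=1-\mu(0)+O(q^{-1/6})$. This gives the upper bound. With Lemma 7, it also gives the lower bound for all q above an absolute constant.

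For each remaining q, let n → ∞. By Lemma 5 and the central limit theorem, $(C_0,C_k)/(\sigma\sqrt n)$ tends to a pair of standard normal variables with correlation $\rho_k$. Hence $\gamma_k(\operatorname{sgn})\to\frac2\pi\arcsin\rho_k$. By (8) and dominated convergence,
$$v_Y\to1+\frac4\pi\sum_{k\ge1}\arcsin\rho_k>1. \tag{12}$$
Only finitely many pairs (q, n) remain, and $v_Y>0$ for each of them.

For $v_Z$, Lemma 7 and (8) give
$$|\gamma_k(1_{\{0\}})|\ll\min(n^{-1},q^{-k/6})\qquad(k\ge1). \tag{13}$$
Thus $v_Z=\mu(0)+O(n^{-1}\log n)$, which proves the claim for large n. For bounded n and large q, use $v_Z=\mu(0)(1-\mu(0))+O(q^{-1/6})$. Again only finitely many pairs remain. This proves (11).

Since $v=(v_Y+v_Z)/4$, the assertions about v in part (a) follow from (11) and (12).

### Reduction to finite range

Let $g=\lceil30\log_2\ell\rceil$ and $C_j'=C_j^{[g]}$. By applications (i) and (ii) of Lemma 8,
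$$\mathbb P(\operatorname{sgn}C_j'\ne\operatorname{sgn}C_j)\ll\ell^{-10}, \tag{14}$$
$$\mathbb P\big(\operatorname{sgn}c_j\ne\operatorname{sgn}C_j'\text{ for some }g<j<\ell-g\big)\ll\ell^{-9}. \tag{15}$$
For f as in (8) and 1 ≤ b ≤ ℓ, the sum $\sum_{j=1}^bf(C_j')$ therefore has mean $b\,\mathbb Ef(C_0)+O(\ell^{-9})$ and variance
$$b\,v_f+O\Big(\sum_{k\ge1}k|\gamma_k(f)|+\ell^{-8}\Big). \tag{16}$$

### Part (a)

We use the following bound of Chen and Shao [CS, Theorem 2.6]. If centered g-dependent variables $\xi_j$ have a sum of variance 1, then the distribution function of that sum differs from Φ by at most $75(10g+1)^2\sum_j\mathbb E|\xi_j|^3$.

We may assume that ℓ is large. By (8) and (16), the sum $\sum_{j=1}^\ell1_{C_j'>0}$ has mean pℓ+O(1) and variance vℓ+O(1) ≍ ℓ. The Chen–Shao bound for it is $O(g^2/\sqrt\ell)$. By (15), the sum differs from $M_\ell^+$ by O(g) outside an event of probability $O(\ell^{-9})$. This difference and the change of normalization add $O(g/\sqrt\ell)$ to the error. The result for $M^-_\ell$ follows by symmetry.

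### Part (b)

After an orthogonal change of coordinates, the vector in question is
$$\Big(\frac{Y_\ell}{\sqrt{\ell v_Y}},\ \frac{Z_\ell-\ell\mu(0)}{\sqrt{\ell v_Z}}\Big).$$
Put $w=\ell v_Z\asymp\ell/\sqrt n$.

*Necessity.* Since $Z_\ell\ge0$, the second coordinate is at least $-O(\sqrt w)$. If n is not o(ℓ²), this coordinate is bounded below along a subsequence. It then cannot converge to a standard normal law.

*Sufficiency.* Assume n = o(ℓ²), so that w → ∞. We first replace every $c_j$ by $C_j'$. By (15), only O(g) positions matter. They change $Y_\ell$ by $O(g)=o(\sqrt\ell)$. By Lemma 7 and (14), the expected number of zeros at these positions, in either sequence, is $O(g/\sqrt n)=o(\sqrt w)$.

Next divide {1, …, ℓ} into blocks of length $b=\lfloor\ell^{1/10}\rfloor$, separated by gaps of length g. There are (1+o(1))ℓ/b complete blocks and $O(g\ell^{9/10})$ other positions.

Let f be sgn or $1_{\{0\}}$. By (11), we have $\operatorname{Var}f(C_0')\ll v_f$. By g-dependence, the sum over the positions outside the blocks has variance $O(g^2\ell^{9/10}v_f)=o(\ell v_f)$. After centering, it may be discarded.

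The blocks are independent and identically distributed. Within a block, the sum of the signs and the number Z′ of zeros are uncorrelated, by symmetry. By (16), their variances are $(b+O(1))v_Y$ and $(b+O(1))v_Z$. For the second we use (13), which gives
$$\sum_{k\ge1} k|\gamma_k(1_{\{0\}})|\ll n^{-1}\log^2n\ll v_Z.$$
So the normalized sum over the blocks has covariance matrix tending to the identity.

It remains to check Lindeberg's condition in each coordinate. For the signs it holds because $b=o(\sqrt\ell)$. For the zeros it holds when $w\ge\ell^{3/10}$, because then $b=o(\sqrt w)$.

If $w<\ell^{3/10}$, then $n\gg\ell^{7/5}$ and $\mathbb EZ'\to0$. For fixed ε > 0 and large ℓ, the event $|Z'-\mathbb EZ'|>\epsilon\sqrt w$ forces Z′ ≥ 2. On that event, $(Z'-\mathbb EZ')^2\le2Z'(Z'-1)$. Lemma 7 and (14) give
$$\mathbb E\,Z'(Z'-1)\ll b^2/n. \tag{17}$$
The Lindeberg sum is therefore $O(\ell b/(nw))$, which tends to 0. The Lindeberg–Feller theorem proves sufficiency.

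### Part (c)

Here n ≍ ℓ², and ℓμ(0) → λ by Lemma 7. Use the same blocks. The probability of a zero in either sequence at the O(g) end positions, or outside the blocks, is $O(g\ell^{9/10}/\sqrt n)=o(1)$. So, by (15), $Z_\ell$ equals the sum of the independent block counts with probability tending to 1.

The means of these counts sum to λ+o(1). By (17), their second factorial moments sum to O(ℓb/n) = o(1). With probability tending to 1, their sum therefore equals the number of blocks containing a zero. This number is binomial with mean λ+o(1) and a number of trials tending to infinity. It converges to the Poisson law with mean λ. ∎
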